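\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FS}{FStab}
\DeclareMathOperator{\NS}{NStab}
\DeclareMathOperator{\tw}{tw}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
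\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GQ}{\Gamma Q}
\newcommand{\GS}{\Gamma\mathbb{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\lten}{\otimes^{\mathrm{L}}}

\title{Frobenius descent and numerical stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sp$ be the species folded from a Dynkin quiver $Q$. Chang and Qiu showed that, in types $(A_3,B_2)$ and $(D_4,G_2)$, the space of numerical stability conditions on the Calabi-Yau category $\D(\GQ)$ has its components indexed by $\Br\GQ/\Br\GS$, each being a copy of $\Stab^\circ\D(\GS)$. We give a short proof of this theorem and of their identification, in all Dynkin types, of Frobenius-stable stability conditions with stability conditions for the species.

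The proof does not compare exchange graphs or enumerate hearts. It applies unchanged to the types $(D_{2m+1},B_{2m})$.

\vskip .3cm
\noindent{\it Key words:} Species; Galois descent; Ginzburg algebra; Spherical twist; Numerical stability condition
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Bridgeland \cite{B} attached to a triangulated category $\D$ a complex manifold $\Stab\D$ of stability conditions. This note is about the behaviour of that manifold under folding. By the work of Deng and Du \cite{DD1,DD2}, an admissible automorphism of an acyclic quiver $Q$ determines a species $\Sp$ over a finite field, together with a Frobenius functor $F$ on the bounded derived category $\D(Q)$. There is a similar functor on the finite dimensional derived category $\D(\GQ)$ of the Ginzburg algebra.

For $Q$ of Dynkin type, Chang and Qiu \cite[Theorems~3.5 and~4.3]{CQ} describe the $F$-stable stability conditions by biholomorphisms
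\[
  \FS\D(Q)\cong\Stab\D(\Sp),\qquad \FS^\circ\D(\GQ)\cong\Stab^\circ\D(\GS).
\]
Their main theorem \cite[Theorem~5.1]{CQ} concerns the types $(A_3,B_2)$ and $(D_4,G_2)$. It says that $\FS^\circ\D(\GQ)$ is the principal component of the space $\NS\D(\GQ)$ of numerical stability conditions, that all components are isomorphic, and that they are indexed by the cosets $\Br\GQ/\Br\GS$ of the spherical twist groups. Their proof matches the exchange graphs of $Q$ and $\Sp$ by computing tilts on both sides, and transfers the result to the Ginzburg algebras through L-immersions. It then inspects the hearts of a fundamental domain and studies the closures of their cells.

We reprove all three statements, as Theorems~\ref{thm:hereditary}, \ref{thm:CY} and~\ref{thm:main}, from three observations.

First, Harder-Narasimhan filtrations pass to direct summands. Extension and restriction of scalars therefore identify $F$-stable stability conditions with stability conditions for the species (Proposition~\ref{pp:descent}). This uses no tilting, and it treats path algebras and Ginzburg algebras of all acyclic quivers at once.

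Second, if $\cA<\cB$ are $F$-stable hearts, then a tilt at some orbit of simples moves $\cA$ towards $\cB$ (Lemma~\ref{lem:chain}). The tilt need not be computed, and it follows that the $F$-stable locus is connected.

Third, a stability condition with $F$-invariant central charge is $F$-stable as soon as its heart is a tilt of an $F$-stable heart (Lemma~\ref{lem:key}). This three-line lemma replaces both the inspection of hearts and the study of closures.

To index the components one also needs the fundamental domains for the two twist groups, which are taken as known in \cite[\S1.6]{CQ}. We prove the required statements in Section~\ref{sec:twist}. Apart from foundational facts, the only result we quote is a finiteness property of the unfolded category $\D(\GQ)$ (Theorem~\ref{thm:finite}). It comes from \cite{Q,QW}, on which \cite{CQ} also relies.

Each step has antecedents, and our contribution is to show that these few steps suffice. Inducing stability conditions along a functor goes back to \cite{P,MMS}. Proposition~\ref{pp:descent} is an analogue for dg algebras of the base change theorems of \cite{So,BLM} for varieties, and of the duality of \cite{DHL} for finite group actions. Tilting at orbits is used in \cite{CQ} and, for fusion actions, in \cite{QZ}. Lemma~\ref{lem:chain} is an equivariant form of an argument familiar from silting theory, and the connectedness of $\Stab\D(\GQ)$ is due to \cite{AMY}. For quivers, the results of Section~\ref{sec:twist} are known from work of Keller and Nicol\'as (see \cite{K3}), King and Qiu \cite{KQ}, and Qiu and Woolf \cite[Theorem~B]{QW}. Our induction there follows the idea of \cite{KQ}, and Lemma~\ref{lem:free} applies to bimodules an argument of Amiot \cite{A} on the fundamental domain of a cluster category. Lemma~\ref{lem:key} is a variant of \cite[Lemma~6.4]{B}.

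\subsection*{Notations and conventions}
We fix a finite field $\F_q$ with algebraic closure $\kk$. Modules are right modules, and a heart is always the heart of a bounded t-structure. We abbreviate Harder-Narasimhan to HN and use the following symbols.
\begin{itemize}
\item $\K(\D)$: the Grothendieck group of $\D$.
\item $\Sim\cH$: the isomorphism classes of simple objects of a heart $\cH$.
\item $\langle-\rangle$: closure under extensions.
\item $\add$: closure under finite direct sums and direct summands.
\item $\Hom^k(X,\bs)$: the sum of the spaces $\Hom(X,S[k])$ over all $S$ in a set $\bs$.
\item $\Stab^\circ\D$: the component of $\Stab\D$ containing the stability conditions on the standard heart.
\item $\FS\D$ and $\FS^\circ\D$: the fixed loci of $F$ in $\Stab\D$ and $\Stab^\circ\D$.
\end{itemize}

\section{Preliminaries}

\subsection{Species and Frobenius functors}
Let $Q$ be a finite acyclic quiver with an automorphism $\iota$ that is admissible, meaning that no arrow joins two vertices of one orbit. The Ginzburg algebra $\GQ$ is the graded path algebra obtained by adding a reverse arrow $a^*$ of degree $-1$ for each arrow $a$, and a loop $i^*$ of degree $-2$ at each vertex $i$. Its differential kills $a$ and $a^*$ and sends $i^*$ to $e_i\sum_a[a,a^*]e_i$.

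Let $A$ be $\kk Q$ or $\GQ$. It is non-positively graded and finite dimensional in each degree, so graded completion does not change it. The Frobenius morphism of $A$ is given by $F(\lambda p)=\lambda^q\iota(p)$ for a scalar $\lambda$ and a path $p$. The fixed algebra $A^F$ is the path algebra $\F_q\Sp$, respectively the Ginzburg algebra $\GS$, of the folded species. We take this as their definition (cf.\ \cite[\S6]{DD1} and \cite[\S1.2]{CQ}). Galois descent for vector spaces gives
\[
  A=\kk\otimes_{\F_q}A^F,
\]
with $F$ acting on the first factor.

Write $\D(A)$ for the derived category of dg $A$-modules with finite dimensional total cohomology, and likewise for $A^F$. These are the categories $\D(Q)$, $\D(\GQ)$, $\D(\Sp)$ and $\D(\GS)$. They are idempotent complete. Twisting modules by $F$ gives the \emph{Frobenius functor} $F$, an exact auto-equivalence of $\D(A)$.

The simple modules $T_i$, for $i\in Q_0$, form a basis of $\K(\D(A))$, and $F$ permutes them as $\iota$ does. The simple $A^F$-modules $T_\bi$ are indexed by the orbits $\bi\subset Q_0$. They form a basis of $\K(\D(A^F))$, and $\kk\otimes_{\F_q}T_\bi=\bigoplus_{i\in\bi}T_i$.

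\subsection{Tilting}
Let $(\D_\cH^{\le0},\D_\cH^{\ge1})$ be the t-structure with heart $\cH$. Hearts are ordered by
\[
  \cA\le\cB\iff\D_\cA^{\le0}\supset\D_\cB^{\le0}\iff\D_\cA^{\ge1}\subset\D_\cB^{\ge1}.
\]
The hearts $\cH'$ in the interval $[\cH,\cH[1]]$ correspond to the torsion pairs $(\cT,\cF)$ in $\cH$, in such a way that $(\cF[1],\cT)$ is a torsion pair in $\cH'$ (\cite{HRS}, cf.\ \cite[\S2.3]{QW}). In particular, a simple of $\cH'$ lies in $\cF[1]$ or in $\cT$. We call $\cH'$ and $\cH'[-1]$ \emph{tilts} of $\cH$.

A heart is \emph{finite} if it is a length category with finitely many simples. The simples then form a basis of $\K(\D)$. A set $\bs$ of simples of a finite heart $\cH$ defines the forward and backward tilts
\[
  \cH^\sharp_\bs=\langle\bs[1],{}^\perp\bs\rangle,\qquad
  \cH^\flat_\bs=\langle\bs^\perp,\bs[-1]\rangle,
\]
where the $\Hom$-orthogonals are taken in $\cH$. They satisfy
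\begin{equation}\label{eq:aisle}
  \D^{\ge1}_{\cH^\sharp_\bs}=\langle\bs,\D_\cH^{\ge1}\rangle,\qquad
  \D^{\le0}_{\cH^\flat_\bs}=\langle\D_\cH^{\le0},\bs[-1]\rangle.
\end{equation}
The members of $\bs[1]$ are simple in $\cH^\sharp_\bs$, and the backward tilt at them returns $\cH$.

\subsection{Stability conditions}
We refer to \cite{B} for the definitions. A stability condition $\sigma=(Z,\cP)$ consists of a central charge and a slicing. It is determined by $Z$ and the heart $\cP(0,1]$, whose nonzero objects have their charges in
\[
  \mathbb{H}=\{re^{\mathrm{i}\pi\varphi}\mid r>0,\ 0<\varphi\le1\}.
\]
It is \emph{$F$-stable} if $F\sigma=\sigma$, that is, if $F$ preserves both its heart and its central charge. The stability conditions with a given finite heart $\cH$ form a cell homeomorphic to $\mathbb{H}^{\Sim\cH}$.

Let $\varphi^\pm_\sigma(M)$ be the extreme phases of the HN factors of $M$, and let $m_\sigma(M)$ be its mass. The topology of $\Stab\D$ comes from the generalized metric
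\begin{equation}\label{eq:metric}
  d(\sigma,\sigma')=\sup_{M\ne0}\Big\{
  |\varphi^+_\sigma(M)-\varphi^+_{\sigma'}(M)|,\
  |\varphi^-_\sigma(M)-\varphi^-_{\sigma'}(M)|,\
  \Big|\log\frac{m_\sigma(M)}{m_{\sigma'}(M)}\Big|\Big\}.
\end{equation}
Auto-equivalences act by isometries, so $\FS\D$ is closed. On each component of the space of locally finite stability conditions, the central charge is a local homeomorphism to a linear subspace of $\Hom(\K(\D),\mathbb{C})$ \cite[Theorem~1.2]{B}. These maps are the holomorphic charts. Local finiteness will be automatic in Dynkin type.

\subsection{Spherical twist groups}
Let $\cG\simeq\operatorname{mod}\kk Q$ be the standard heart of $\D(\GQ)$. By \cite[Theorem~6.3]{K2} and \cite[Lemma~4.1]{K1}, every $X\in\D(\GQ)$ is perfect, and
\begin{equation}\label{eq:CY}
  \Hom^k(X,Y)\cong\Hom^{3-k}(Y,X)^*
\end{equation}
for all perfect $Y$. Hence the $T_i$ are $3$-spherical, and there are no morphisms of any degree between different members of one $F$-orbit in $\Sim\cG$.

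Let $\bs\subset\Sim\cG$ be a single simple or an $F$-orbit, and let $I_\bs\subset\GQ$ be its annihilator. The product of the spherical twists at the members of $\bs$ is the functor $\tw_\bs=-\lten_{\GQ}I_\bs$. It is an auto-equivalence of the derived category of all dg modules, and it preserves $\D(\GQ)$ (see \cite{ST} and \cite[\S7]{K3}, where the inverse functors are used). Thus $I_\bs$ is an invertible bimodule. For $X\in\D(\GQ)$ and $S\in\bs$ we have a triangle and an isomorphism
\begin{equation}\label{eq:twist}
  \tw_\bs X\to X\to\bigoplus_{T\in\bs,\;k\in\mathbb{Z}}\Hom^k(X,T)^*\otimes T[k],
  \qquad \tw_\bs S\cong S[2].
\end{equation}

The group $\Br\GQ$ is generated by the twists at single simples. The group $\Br\GS$ is generated by the twists at the $T_\bi$, which are the functors $-\lten_{\GS}I_\bs^F$ for the $F$-orbits $\bs$. Perfectness, the equality of dimensions in \eqref{eq:CY}, and invertibility of these bimodules also hold over $\GS$, since they can be tested after extension of scalars.

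The following finiteness property does not involve $F$. It is contained in \cite[\S2.4 and \S5]{QW}, which builds on \cite{Q}. See also \cite[Theorem~1.1 and Corollary~1.5]{AMY}.

\begin{theorem}\label{thm:finite}
Let $Q$ be a Dynkin quiver. Every heart of $\D(\GQ)$ obtained from $\cG$ by a finite sequence of tilts is finite. For each $n$, only finitely many such hearts lie in $[\cG[-n],\cG[n]]$.
\end{theorem}

\subsection{A lemma on direct summands}
The next lemma is standard (cf.\ \cite{GKR}).

\begin{lemma}\label{lem:summand}
In an idempotent complete triangulated category, let $\cP(\varphi)$, for $\varphi\in\mathbb{R}$, be full additive subcategories closed under direct summands. Suppose that $\cP(\varphi+1)=\cP(\varphi)[1]$ and that $\Hom(\cP(\varphi),\cP(\psi))=0$ for $\varphi>\psi$. If $M$ has an HN filtration, then so does each direct summand of $M$.
\end{lemma}

\begin{proof}
We use induction on the length of the filtration. Take the triangle $E\to M\to M'$ in which $E$ is the first factor and $M'$ is filtered by the others. Then $\Hom(E,M')=\Hom(E,M'[-1])=0$. So an idempotent of $M$ extends uniquely to an endomorphism of the triangle \cite[1.1.9]{BBD}, which by uniqueness is idempotent. Its image is a summand of a distinguished triangle, hence distinguished. Now apply the induction hypothesis to $M'$.
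\end{proof}

\section{Folding by extension of scalars}

In this section we record the properties of the exact functor
\[
  \Phi=\kk\otimes_{\F_q}-\colon\D(A^F)\to\D(A).
\]

\begin{lemma}\label{lem:scalars}
The following hold.
\begin{enumerate}[label=\arabic*$^\circ$.]
\item $F\Phi\cong\Phi$ and $\Hom(\Phi X,\Phi Y)=\kk\otimes_{\F_q}\Hom(X,Y)$. In particular, $\Phi$ kills no nonzero object.
\item For any sequence of morphisms $M_0\to\dots\to M_r$ in $\D(A)$, there are an integer $n\ge1$ and a sequence $X_0\to\dots\to X_r$ in $\D(A^F)$ with $\Phi X_\bullet\cong\bigoplus_{j=1}^nF^jM_\bullet$. If $M_r=\Phi X$, one may take $X_r=X^{\oplus n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_n=\F_{q^n}\otimes_{\F_q}A^F$. An object of $\D(A_n)$ or $\D(A)$ has a semi-free resolution that is bounded above and finite dimensional in each degree. By truncation it is also represented by a finite dimensional dg module. Computing with the former model in the first variable and the latter in the second, we see that $\Hom$ commutes with extension of scalars. As $F$ acts only on the factor $\kk$ of $A$, we obtain $1^\circ$.

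A finite dimensional dg $A$-module is given by finitely many matrices, so it is defined over some $A_n$. By the previous paragraph, so are finitely many morphisms between such modules, after enlarging $n$. Thus $M_\bullet\cong\kk\otimes_{\F_{q^n}}N_\bullet$ for a sequence $N_\bullet$ in $\D(A_n)$. When $M_r=\Phi X$, we choose $N_r=\F_{q^n}\otimes_{\F_q}X$. Let $X_\bullet$ be the restriction of $N_\bullet$ to $A^F$. Then $2^\circ$ follows from the decomposition $\kk\otimes_{\F_q}\F_{q^n}\cong\kk^n$, whose factors are permuted cyclically by the Frobenius automorphism of $\kk$.
\end{proof}

\begin{remark}
We shall not need the $F$-stable categories of \cite{DD2,CQ}, but $\Phi$ recovers them. By $1^\circ$, $\Hom(X,Y)$ is the space of $F$-invariant morphisms $\Phi X\to\Phi Y$. If $X$ is indecomposable, then $\End X$ modulo its radical is a finite field. So $\Phi X$ is the sum of one $F$-orbit of indecomposables, each occurring once. Every orbit arises by $2^\circ$, so the essential image of $\Phi$ consists of the objects $M$ with $FM\cong M$.
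\end{remark}

\section{$F$-stability for derived categories}

In this section we descend stability conditions along $\Phi$. For $\sigma=(Z,\cP)$ in $\FS\D(A)$, put
\[
  \sigma^F=(Z\circ\Phi,\cP^F),\qquad \cP^F(\varphi)=\{X\mid\Phi X\in\cP(\varphi)\}.
\]

\begin{proposition}\label{pp:descent}
Let $Q$ be acyclic, and let $A$ be $\kk Q$ or $\GQ$. Then $\sigma\mapsto\sigma^F$ is a bijective isometry
\[
  \FS\D(A)\to\Stab\D(A^F).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scalars}, $1^\circ$, the only axiom to check for $\sigma^F$ is the existence of HN filtrations. Given $X$, apply Lemma~\ref{lem:scalars}, $2^\circ$ to the HN filtration of $\Phi X$. Since $F$ preserves each $\cP(\varphi)$, the result is an HN filtration of $X^{\oplus n}$. So $X$ has one by Lemma~\ref{lem:summand}.

Say that nonzero objects $M\in\D(A)$ and $X\in\D(A^F)$ are \emph{matched} if $\Phi X\cong\bigoplus_{j=1}^nF^jM$ for some $n$. Every $M$ is matched with some $X$, and every $X$ is matched with $\Phi X$. The functors $\Phi$ and $F$ preserve HN filtrations, phases and masses. So matched objects satisfy
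\[
  \varphi^\pm_{\sigma^F}(X)=\varphi^\pm_\sigma(M),\qquad m_{\sigma^F}(X)=n\cdot m_\sigma(M)
\]
for all $F$-stable $\sigma$. Hence the map preserves the metric \eqref{eq:metric}, and in particular it is injective.

For surjectivity, let $(W,\cR)\in\Stab\D(A^F)$ and define
\begin{equation}\label{eq:inverse}
  \cP(\varphi)=\add\Phi\cR(\varphi),\qquad Z(T_i)=W(T_\bi)/|\bi|\quad\text{for }i\in\bi.
\end{equation}
Both are $F$-invariant, and $Z\circ\Phi=W$. The $\cP(\varphi)$ satisfy the hypotheses of Lemma~\ref{lem:summand}, and $\Phi$ takes HN filtrations for $\cR$ to HN filtrations for $\cP$. Every object of $\D(A)$ is a summand of some $\Phi X$, so $\cP$ is a slicing. Uniqueness of HN filtrations gives $\cP^F=\cR$. Finally, if $0\ne M\in\cP(\varphi)$ is matched with $X$, then $X\in\cR(\varphi)$, and so $nZ(M)=W(X)\in\mathbb{R}_{>0}e^{\mathrm{i}\pi\varphi}$. Thus $(Z,\cP)$ is an $F$-stable stability condition mapping to $(W,\cR)$.
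\end{proof}

\begin{theorem}\label{thm:hereditary}
If $Q$ is Dynkin, then $\FS\D(Q)$ is a closed complex submanifold of $\Stab\D(Q)$, and $\sigma\mapsto\sigma^F$ is a biholomorphism $\FS\D(Q)\cong\Stab\D(\Sp)$.
\end{theorem}

\begin{proof}
There are finitely many indecomposables in $\D(Q)$ up to shift. So for any $\sigma$ the masses of nonzero objects are bounded away from zero, and $\sigma$ is locally finite. Local finiteness passes from $\sigma$ to $\sigma^F$, because $\Phi$ is exact and kills no nonzero object. The inverse of $\sigma\mapsto\sigma^F$ is a homeomorphism onto the closed set $\FS\D(Q)$. In charts it is the injective linear map $W\mapsto Z$ of \eqref{eq:inverse}. It is therefore a closed holomorphic embedding.
\end{proof}

\section{$F$-stability for Calabi-Yau categories}

In this section we show that the spaces attached to the Ginzburg algebras are connected. From now on $Q$ is Dynkin and $\D=\D(\GQ)$. To treat the folded and unfolded cases together, let $\theta$ denote either $F$ or $\id$. The tilts of a $\theta$-stable finite heart at a $\theta$-orbit of simples are again $\theta$-stable.

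\begin{lemma}\label{lem:chain}
Let $\cB$ be a $\theta$-stable heart. For all large $n$, it is obtained from $\cG[-n]$ by finitely many forward tilts at $\theta$-orbits of simples. In particular, every heart of $\D$ is finite.
\end{lemma}

\begin{proof}
The finitely many $T_i$ have bounded cohomology with respect to $\cB$, so $\cG[-n]\le\cB\le\cG[n]$ for large $n$. By Theorem~\ref{thm:finite}, it suffices to show that a finite $\theta$-stable heart $\cA<\cB$ has an orbit $\bs$ of simples with $\cA^\sharp_\bs\le\cB$.

Choose $X$ in $\D_\cB^{\ge1}$ but not in $\D_\cA^{\ge1}$. After a non-positive shift, we may assume that its lowest nonzero $\cA$-cohomology is $H^0_\cA(X)$. Let $S$ be a simple subobject of $H^0_\cA(X)$, and let $C$ be the cone of $S\to X$. Then $C[-1]\in\D_\cA^{\ge1}\subset\D_\cB^{\ge1}$, and the triangle $C[-1]\to S\to X$ gives $S\in\D_\cB^{\ge1}$. As $\cB$ is $\theta$-stable, the whole orbit $\bs$ of $S$ lies in $\D_\cB^{\ge1}$. Hence $\cA^\sharp_\bs\le\cB$ by \eqref{eq:aisle}.
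\end{proof}

\begin{theorem}\label{thm:CY}
If $Q$ is Dynkin, then $\Stab\D(\GQ)$, $\FS\D(\GQ)$ and $\Stab\D(\GS)$ are connected. The second is a closed complex submanifold of the first, and $\sigma\mapsto\sigma^F$ is a biholomorphism
\[
  \FS^\circ\D(\GQ)=\FS\D(\GQ)\cong\Stab\D(\GS)=\Stab^\circ\D(\GS).
\]
\end{theorem}

\begin{proof}
The $\theta$-stable stability conditions with a given $\theta$-stable heart $\cH$ form a connected set, namely a product of copies of $\mathbb{H}$, one for each orbit of simples. Fix an orbit $\bs$, and give its members the charge $\mathrm{i}$ and all other simples the charge $-1$. Then $\cP(0,\frac12]=\langle\bs\rangle$, so $\cP(\frac12,\frac32]=\cH^\sharp_\bs$. The rotation
\[
  \big(e^{-\mathrm{i}\pi t}Z,\ \cP(\,\cdot+t)\big),\qquad 0\le t\le\tfrac12,
\]
is thus a $\theta$-stable path from the cell of $\cH$ to the cell of $\cH^\sharp_\bs$. By Lemma~\ref{lem:chain}, the fixed locus of $\theta$ is connected.

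All hearts are finite, so all stability conditions on $\D$ are locally finite. The remaining claims follow from Proposition~\ref{pp:descent}, as in the proof of Theorem~\ref{thm:hereditary}.
\end{proof}

\section{Fundamental domains for twist groups}\label{sec:twist}

In this section we move hearts into $[\cG,\cG[1]]$ by twists. Let $\Br_\theta$ be the group generated by the $\tw_\bt$, where $\bt$ runs over the $\theta$-orbits in $\Sim\cG$. It commutes with $\theta$, and $\Br_{\id}=\Br\GQ$.

\begin{lemma}\label{lem:double}
Let $\bs$ be a set of simples of a heart $\cH$, and let $\tw_\bs$ be an auto-equivalence satisfying \eqref{eq:twist}. Then $\tw_\bs(\cH^\flat_\bs)=\cH^\sharp_\bs$.
\end{lemma}

\begin{proof}
An inclusion of hearts is an equality, and $\tw_\bs(\bs[-1])=\bs[1]$. So it suffices to show that $Y=\tw_\bs X$ lies in $\cH^\sharp_\bs$ for $X\in\bs^\perp$. By \eqref{eq:CY}, only $k=0,1,2$ contribute to the triangle \eqref{eq:twist}. Hence $Y$ has $\cH$-cohomology only in degrees $-1,0,1$, and $H^{\pm1}(Y)\in\langle\bs\rangle$. Moreover, $\Hom^k(Y,\bs)=\Hom^{k-2}(X,\bs)=0$ for $k\le0$. The case $k=-1$ gives $H^1(Y)=0$, and then the case $k=0$ gives $H^0(Y)\in{}^\perp\bs$.
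\end{proof}

\begin{proposition}\label{pp:domain}
Every $\theta$-stable heart lies in $\Br_\theta\cdot[\cG,\cG[1]]$.
\end{proposition}

\begin{proof}
Call a $\theta$-stable heart \emph{good} if it lies in $\Br_\theta\cdot[\cG,\cG[1]]$ and each of its simples is a shift of some $bT_i$ with $b\in\Br_\theta$. The heart $\cG$ is good, and $\Br_\theta$ preserves goodness. By Lemma~\ref{lem:chain}, it suffices to show that both tilts of a good heart $\cH$ at an orbit $\bs$ are good.

We may assume that $\cH\in[\cG,\cG[1]]$, so each simple of $\cH$ lies in $\cG$ or $\cG[1]$. The orbit $\bs$ is a shift of $b\bt$, for some $b\in\Br_\theta$ and some orbit $\bt\subset\Sim\cG$. Then $\tw_\bs:=b\tw_\bt b^{-1}$ lies in $\Br_\theta$ and takes $\cH^\flat_\bs$ to $\cH^\sharp_\bs$ by Lemma~\ref{lem:double}. By \eqref{eq:aisle}, the interval $[\cG,\cG[1]]$ contains $\cH^\sharp_\bs$ if $\bs\subset\cG$, and contains $\cH^\flat_\bs$ if $\bs\subset\cG[1]$. It remains to check the simples of $\cH^\sharp_\bs$.

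For an indecomposable $M\in\cG$, let $h(M)$ be the length of the longest path ending at $M$ in the Auslander-Reiten quiver of $\cG$, which is finite and acyclic. The function $h$ is $F$-invariant. For $M\not\cong N$, we have $h(M)<h(N)$ whenever $\Hom(M,N)$ or $\Ext^1(N,M)$ is nonzero. So by \eqref{eq:CY}, $\Hom^\bullet(M,N)$ lives in even degrees if $h(M)\le h(N)$, and in odd degrees otherwise. For $X\in\Sim\cH\setminus\bs$, the space $\Hom^\bullet(X,\bs)$ therefore lives in degrees of one parity. Using \eqref{eq:CY} again, we get
\[
  \Hom^1(X,\bs)=0\quad\text{or}\quad\Hom^1(\bs,X)=0.
\]

In the first case $X$ stays simple in $\cH^\sharp_\bs$. Indeed, let $X\to Y$ be a simple quotient there. Then $Y$ cannot lie in $\langle\bs\rangle[1]$, so it lies in ${}^\perp\bs$. The map $X\to Y$ is injective in $\cH$, with cokernel in ${}^\perp\bs\subset\cH^\sharp_\bs$. So it is also injective in $\cH^\sharp_\bs$, and $X\cong Y$. In the second case, dually, $X$ stays simple in $\cH^\flat_\bs$, so $\tw_\bs X$ is simple in $\cH^\sharp_\bs$. By \eqref{eq:twist}, the simples found in this way form, together with $\bs[1]$, a basis of $\K(\D)$. Hence there are no others, and $\cH^\sharp_\bs$ is good.
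\end{proof}

\begin{lemma}\label{lem:free}
Let $\Gamma$ be $\GQ$ or $\GS$, with standard heart $\cG_\Gamma$. If $b\in\Br\Gamma$ satisfies $\cG_\Gamma\le b\cG_\Gamma\le\cG_\Gamma[1]$, then $b=1$.
\end{lemma}

\begin{proof}
Write $b=-\lten_\Gamma B$, where the bimodule $B$ is a derived tensor product of the ideals $I$ defining the generators and of their inverses. For an invertible bimodule $B'$, the cone $B'\lten_\Gamma\Gamma/I$ of $B'\lten_\Gamma I\to B'$ has finite dimensional total cohomology. By induction on the length of the word, the standard truncations satisfy
\begin{equation}\label{eq:tail}
  \tau_{\le-n}B\cong\tau_{\le-n}\Gamma\quad\text{as bimodules, for } n\gg0.
\end{equation}
We show that this truncation determines $B$.

Put $(-)^\vee=\RHom_\Gamma(-,\Gamma)$, so that $B^\vee$ is the bimodule of $b^{-1}$. For $M\in\cG_\Gamma$, the hypothesis gives
\begin{align*}
  \Hom(B,M[-j])&=H^{-j}(b^{-1}M)=0&&\text{for }j>0,\\
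  \Hom(B^\vee,M[-j])&=H^{-j}(bM)=0&&\text{for }j>1.
\end{align*}
A nonzero perfect module has a nonzero map to its top cohomology. Hence $B$ has cohomology only in degrees $\le0$, and $B^\vee$ only in degrees $\le1$.

Now $C=\tau_{>-n}B$ lies in $\D(\Gamma)$, and \eqref{eq:CY} gives $H^j(C^\vee)\cong H^{3-j}(C)^*=0$ for $j\le2$. The triangle $C^\vee\to B^\vee\to(\tau_{\le-n}B)^\vee$ therefore yields an isomorphism of bimodules
\[
  B^\vee\cong\tau_{\le1}\big((\tau_{\le-n}B)^\vee\big).
\]
The same formula holds for $\Gamma$ in place of $B$. So \eqref{eq:tail} gives $B^\vee\cong\Gamma$, that is, $b=1$.
\end{proof}

A word in the generators indexed by the $F$-orbits defines elements $b_0\in\Br\GS$ and $b\in\Br_F$. They satisfy $\Phi b_0\cong b\Phi$, because $\kk\otimes_{\F_q}I^F_\bt=I_\bt$. Thus $b_0$ preserves the standard heart if and only if $b$ does. By Lemma~\ref{lem:free}, $b_0=1$ if and only if $b=1$. This gives the identification used in \cite{CQ},
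\[
  \Br\GS=\Br_F\subset\Br\GQ.
\]

\section{Numerical stability conditions}

In this section we prove the main theorem. A stability condition is \emph{numerical} if its central charge vanishes on the radical of the Euler form $\chi$. These stability conditions form a subspace $\NS\D$, which is preserved by $\Br\GQ$. Since $\Stab\D$ is connected, they all lie in $\Stab^\circ\D$. Let $\NS^\circ\D$ be the component of $\NS\D$ containing those with heart $\cG$.

\begin{lemma}\label{lem:key}
Let $\cA$ be an $F$-stable heart. If a stability condition has its heart in $[\cA,\cA[1]]$ and its central charge $Z$ is $F$-invariant, then it is $F$-stable.
\end{lemma}

\begin{proof}
Let $(\cT,\cF)$ be the torsion pair in $\cA$ that defines the heart. Nonzero objects of $\cT$ have their charges in $\mathbb{H}$, and those of $\cF$ in $-\mathbb{H}$. So $\cT$ consists of the objects of $\cA$ all of whose nonzero quotients have charge in $\mathbb{H}$, and this condition is $F$-invariant.
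\end{proof}

\begin{theorem}\label{thm:main}
Let $(Q,\Sp)$ be of type $(A_3,B_2)$, $(D_4,G_2)$, or $(D_{2m+1},B_{2m})$ with $m\ge2$. Then
\[
  \NS^\circ\D(\GQ)=\FS^\circ\D(\GQ)\cong\Stab^\circ\D(\GS),
\]
and $b\mapsto b\cdot\NS^\circ\D(\GQ)$ induces a bijection from $\Br\GQ/\Br\GS$ to the set of connected components of $\NS\D(\GQ)$. In particular, every component is biholomorphic to $\Stab^\circ\D(\GS)$.
\end{theorem}

\begin{proof}
By \eqref{eq:CY}, the matrix of $\chi$ in the basis $\{T_i\}$ is the skew-symmetric adjacency matrix of $Q$. In each of the listed types, the vertices moved by $\iota$ form one orbit of leaves attached to a common vertex. So the classes $[T_i]-[FT_i]$ lie in the radical of $\chi$. Modulo these classes, $\chi$ is the corresponding form for a quiver of type $A$ with an even number of vertices, which has determinant one. Therefore a stability condition is numerical exactly when its central charge is $F$-invariant. In particular, $\FS\D\subset\NS\D$.

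Next, $\FS\D$ is open in $\NS\D$. Indeed, let $\sigma=(Z,\cP)$ be $F$-stable, and let $\sigma'$ be numerical with $d(\sigma,\sigma')<\frac12$. The heart of $\sigma'$ is contained in $\cP(-\frac12,\frac32]$. So it lies in $[\cA,\cA[1]]$ for the $F$-stable heart $\cA=\cP(-\frac12,\frac12]$, and $\sigma'$ is $F$-stable by Lemma~\ref{lem:key}. By Theorem~\ref{thm:CY}, $\FS\D$ is also closed and connected. Hence it is the component $\NS^\circ\D$, which proves the first assertion.

Let $\sigma$ be any numerical stability condition. By Proposition~\ref{pp:domain} for $\theta=\id$, there is $b\in\Br\GQ$ such that $b\sigma$ has its heart in $[\cG,\cG[1]]$. Then $b\sigma$ is $F$-stable, by Lemma~\ref{lem:key} for $\cA=\cG$. So $\Br\GQ$ permutes the components transitively.

It remains to find the stabilizer of the component $\FS\D$. It contains $\Br\GS$, which commutes with $F$. Conversely, if $b$ preserves $\FS\D$, then the heart $b\cG$ is $F$-stable. By Proposition~\ref{pp:domain} for $\theta=F$, we have $cb\cG\in[\cG,\cG[1]]$ for some $c\in\Br\GS$. Lemma~\ref{lem:free} gives $cb=1$, so $b\in\Br\GS$.
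\end{proof}

\begin{remark}
No other nontrivial Dynkin folding satisfies $\NS^\circ\D=\FS\D$. On the cell of $\cG$, such an equality forces the radical of $\chi$ and the subgroup $(1-F)\K(\D)$ to have the same rank. These ranks are $1$ and $n-1$ for $(A_{2n-1},C_n)$, they are $2$ and $1$ for $(D_{2m},B_{2m-1})$, and they are $0$ and $2$ for $(E_6,F_4)$.
\end{remark}

\end{document}
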